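\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large On the Order Threshold for Degree Sums and\\[2pt] Vertex-Disjoint Chorded Cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we ask how large a graph $G$ with $\sigma_t(G)\ge 3kt-t+1$ must be in order to contain $k$ vertex-disjoint chorded cycles. Elliott, Gould and Hirohata showed that about $10kt$ vertices suffice. We prove that the true threshold is within $O(t)$ of the Ramsey number of $k$ disjoint chorded cycles versus $t$ independent vertices, and within $O(\min\{k,t\})$ of it for large $k$. The two are equal when $k$ is large in terms of $t$, and when $k$ is large and $t\ge k^4$. For all $k\ge1$ and $t\ge3$, we find the excess of the threshold over $4k$ up to a constant factor. For $k=1$ the threshold is exactly $8t-17$, and the extremal graphs disprove a conjecture on graphs without chorded cycles.
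\end{abstract}

\section{Introduction}

Degree conditions for disjoint cycles go back to Corr\'adi and Hajnal~\cite{CH}, who found $k$ vertex-disjoint cycles in every graph of order at least $3k$ and minimum degree at least $2k$. Write $\sigma_t(G)$ for the least degree sum of $t$ independent vertices of $G$, with $\sigma_t(G)=\infty$ if there are no such vertices. Enomoto~\cite{E} and Wang~\cite{W} weakened the degree hypothesis to $\sigma_2(G)\ge4k-1$. For large graphs, Ma and Yan~\cite{MY} weakened it to $\sigma_t(G)\ge 2kt-t+1$.

A cycle is \emph{chorded} if two of its non-consecutive vertices are adjacent. The corresponding results for chorded cycles begin with the following two theorems.

\begin{theorem}[Finkel \cite{F}]
Every graph $G$ with $|G|\ge4k$ and $\delta(G)\ge3k$ has $k$ vertex-disjoint chorded cycles.
\end{theorem}

\begin{theorem}[Chiba, Fujita, Gao, Li \cite{CFGL}]\label{cfgl}
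Every graph $G$ with $|G|\ge4k$ and $\sigma_2(G)\ge6k-1$ has $k$ vertex-disjoint chorded cycles.
\end{theorem}

See \cite{MSY} for a refinement and \cite{GH} for a Fan-type version. Let $n_0(k,t)$ be the least integer such that every graph $G$ with $|G|\ge n_0(k,t)$ and $\sigma_t(G)\ge3kt-t+1$ has $k$ vertex-disjoint chorded cycles. Thus $n_0(k,2)=4k$. Gould, Hirohata and Keller Rorabaugh \cite{G3,G4} proved $n_0(k,3)\le8k+5$ and $n_0(k,4)\le11k+7$. The best general bound we know of is the next one.

\begin{theorem}[Elliott, Gould, Hirohata \cite{EGH}]\label{egh}
For $k,t\ge1$, we have $n_0(k,t)\le(10t-1)(k-1)+12t+13$.
\end{theorem}

The graphs $K_{3k-1,n-3k+1}$ show that the degree sum cannot be lowered, so the remaining question concerns the order. Let $\nu(G)$ be the largest number of vertex-disjoint chorded cycles in $G$, and let $\alpha(G)$ be the independence number. Let $R(k,t)$ be the least $n$ such that every graph of order $n$ has $\nu\ge k$ or $\alpha\ge t$. By definition, $n_0(k,t)\ge R(k,t)$. For $a\ge0$, put
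\[
f(a)=\max\{|F|-4\nu(F):\alpha(F)\le a\},
\]
which is finite by Ramsey's theorem. Our main result is proved in Section 4.

\begin{theorem}\label{main}
There are absolute constants $c$ and $k_0$ such that the following hold for $k\ge1$ and $t\ge2$.
\begin{itemize}
\item[$(i)$] $R(k,t)\le n_0(k,t)\le R(k,t)+ct$.
\item[$(ii)$] If $k\ge k_0$, then $n_0(k,t)\le R(k,t)+c\min\{k,t\}$.
\item[$(iii)$] If $k\ge k_0$ and $t\ge k^4$, then $n_0(k,t)=R(k,t)$.
\item[$(iv)$] If $k$ is sufficiently large in terms of $t$, then $n_0(k,t)=R(k,t)=4k+f(t-2)$. For $t\le6$, this value is $4k+3t-6$.
\end{itemize}
\end{theorem}

Estimating $R(k,t)$ gives explicit bounds. For $t\ge3$, let
\[
\Phi(k,t)=t+\frac{\kappa\log\kappa}{\log\big(2+(\kappa\log\kappa)/t\big)},
\qquad\text{where }\ \kappa=\min\Big\{k,\frac{t^2}{\log t}\Big\}.
\]

\begin{theorem}\label{order}
For all $k\ge1$ and $t\ge3$, we have $n_0(k,t)=4k+\Theta(\Phi(k,t))$, with absolute implied constants. For fixed $k\ge k_0$, we have $n_0(k,t)=(3+o(1))t$ as $t\to\infty$.
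\end{theorem}

For example, $4k+O(t^2/\log t)$ vertices always suffice, and $n_0(k,k)=\Theta(k\log k/\log\log k)$. A single chorded cycle behaves differently.

\begin{theorem}\label{one}
For $t\ge3$, we have $n_0(1,t)=8t-17$.
\end{theorem}

\noindent{\it Remark.}
The inequality $n_0\ge R$ uses graphs with $\sigma_t=\infty$, but there are similar examples with $\sigma_t$ finite. For $k>4t$, take a graph of order $R(k-t,t)-1$ with $\nu<k-t$ and $\alpha<t$, and join it completely to $t$ new independent vertices. The result has $\nu<k$ and $3kt\le\sigma_t<\infty$.

\medskip

The analogue of $R(k,t)$ for ordinary cycles was studied by Egawa et al.~\cite{EEJOS}, who showed that it is not $O(k+t)$. The eventual linearity in part $(iv)$ parallels the results of Burr, Erd\H{o}s and Spencer~\cite{BES} on Ramsey numbers of multiple copies. Our division into vertices of high and low degree follows Dirac and Erd\H{o}s~\cite{DE}.

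Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $e(G)$ for the number of edges and $\langle S\rangle$ for the subgraph induced by $S$, and we often identify the two objects $S$ and $\langle S\rangle$. For a subgraph, vertex set or family of cycles $H$, let $N_H(v)$ be the set of neighbors of $v$ in $H$. Put $\deg_H(v)=|N_H(v)|$ and $\deg_H(S)=\sum_{v\in S}\deg_H(v)$. A graph is \emph{non-chorded} if $\nu=0$. A \emph{diamond} is a chorded 4-cycle. A graph is \emph{$F$-free} if it has no copy of $F$, induced or not.

Let $r(m,a)$ be the largest order of a graph with $\nu\le m$ and $\alpha\le a$, so that $R(k,t)=r(k-1,t-1)+1$. Disjoint unions and complete graphs give
\begin{equation}\label{super}
r(m+m',a+a')\ge r(m,a)+r(m',a'),\qquad r(m,1)=4m+3.
\end{equation}
In particular, $R(k,t)\ge4k+3t-6$ for $t\ge2$. Deleting the closed neighborhood of a vertex always lowers $\alpha$. Implied constants are absolute except in Section 4.3.

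\section{Graphs without Chorded Cycles}

An end of a longest path in a non-chorded graph has degree at most 2. Hence such a graph $H$ is 3-colorable and has at most $2|H|$ edges. Let $\beta(H)$ be the largest size of an independent set of vertices of degree at most 2. In \cite{EGH} it is shown that $\beta(H)\ge|H|/12$. We obtain the sharp bound.

\begin{lem}\label{eight}
If $H$ is non-chorded, then $|H|\le\max\{3,8\beta(H)-10\}$. In particular, $\beta(H)\ge|H|/8$.
\end{lem}

We use the following theorem of Dirac~\cite{D} and Plummer~\cite{P}. If a 2-connected non-chorded graph (equivalently, a minimally 2-connected graph) is not a cycle, then its vertices of degree at least 3 induce a forest with at least two components.

\begin{proof}
The function $\max\{3,8\beta-10\}$ is superadditive on the positive integers, so assume that $H$ is connected. Paths and cycles satisfy $|H|\le2\beta+1$, so assume that $H$ is neither.

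The vertices of degree at most 2 induce disjoint paths, which we call \emph{threads}. Let there be $\pi$ of them. A thread of order $p$ contributes $\lceil p/2\rceil$ to $\beta$, and $p\le8\lceil p/2\rceil-6$. It is therefore enough to show that the number $b$ of other vertices is at most $6\pi-10$. Let $H$ have $\ell$ leaves, and put $\mu=e(H)-|H|+1$. Since $b-\ell\le\sum_v(\deg_H(v)-2)=2\mu-2$, it suffices to prove
\begin{equation}\label{mu}
\mu+\ell\le3\pi-4.
\end{equation}

Let a block $B$ contain $c_B$ cut-vertices and $\ell_B$ leaves of $H$, and put $\mu_B=e(B)-|B|+1$. If $B$ is a bridge, put $\pi_B=\ell_B$. Otherwise let $\pi_B$ count the threads contained in $B$. Then $\sum\mu_B=\mu$ and $\sum\pi_B\le\pi$, and the block tree gives $\sum(c_B-2)\le-2$. Thus (\ref{mu}) follows by summing the inequalities
\[
\mu_B+\ell_B\le2(c_B+\pi_B-2)+\pi_B,
\]
which we now check. For a bridge, $c_B+\pi_B=2$ and equality holds. For a cycle, the left side is 1, and either $c_B\ge3$ or $c_B,\pi_B\ge1$. For any other block, let the vertices of degree 2 in $B$ form $p$ paths, and let the other vertices form $q\ge2$ trees. Then $2\le\mu_B=p-q+1\le p-1$. Each of the $p$ paths is a thread or contains a cut-vertex of $H$. Hence $\mu_B\le2(p-2)\le2(c_B+\pi_B-2)$.
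\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Lemma~\ref{eight}, a non-chorded graph of order at least $8t-17$ has $\beta\ge t$, and so $\sigma_t\le2t$.

For $s\ge2$, take a tree with $s$ leaves and $s-2$ vertices of degree 3. Replace each leaf by a triangle, with the tree edge attached at one vertex. Replace every other vertex by a $K_{2,3}$, with one tree edge attached at each of its three vertices of degree 2. The resulting connected graph $H_s$ is non-chorded, and it has order $8s-10$, minimum degree 2 and $\beta=s$. Thus $H_{t-1}$ has order $8t-18$ and $\sigma_t\ge2t+1$.
\end{proof}

Conjecture 1 in the arXiv version of \cite{EGH} asserts that $\beta(H)\ge|H|/6$ for connected non-chorded graphs. Every $H_s$ with $s\ge6$ is a counterexample.

\section{Other Lemmas}

\subsection{Short chorded cycles and the Ramsey number}

The first proof uses the nested breadth-first searches of Kostochka and Pyber~\cite{KP}.

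\begin{lem}\label{short}
There is a constant $d_0$ such that every graph of order $n$ and average degree at least $d\ge d_0$ has a chorded cycle of length $O(\log n/\log d)$.
\end{lem}

\begin{proof}
Put $\lambda=d^{1/4}$, and take a bipartite subgraph $F_0$ with $\delta(F_0)\ge d/4$. Given $F_i$, let $L_0,L_1,\dots$ be the distance layers from one of its vertices, and let $h$ be least with $|L_{h+1}|\le\lambda|L_h|$. Then $h\le4\log n/\log d$. Together with one neighboring layer, $L_h$ spans at least $\delta(F_i)|L_h|/2$ edges on at most $2\lambda|L_h|$ vertices. So these two layers contain a subgraph $F_{i+1}$ with $\delta(F_{i+1})\ge\delta(F_i)/(4\lambda)$. Any two vertices in the earlier of the two layers are joined by a path of length at most $2h$ with interior in $F_i-F_{i+1}$.

After three steps, $\delta(F_3)\ge d^{1/4}/256\ge3$. In two of the steps, the earlier layer lies in the same partite set $A$ of $F_0$. Take $v\in F_3-A$ and three neighbors $u,x,y$ of $v$ in $F_3$. One of these steps gives a short path from $u$ to $x$, and the other gives a short path from $u$ to $y$. With $v$, they form a cycle with chord $uv$.
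\end{proof}

\begin{lem}\label{sparse}
Let $H$ have order $h$ and $\nu(H)\le m$.
\begin{itemize}
\item[$(i)$] $h=O(\alpha(H)+m\log(m+2))$.
\item[$(ii)$] If $H$ is $K_{3,3}$-free, then $e(H)=O(h+mh^{0.7})$.
\end{itemize}
\end{lem}

\begin{proof}
Applying Lemma~\ref{short} at most $m$ times, we find a set $Z$ of $O(m\log h)$ vertices such that all subgraphs of $H-Z$ have average degree less than $d_0$. Then $h\le|Z|+O(\alpha(H))$, which gives $(i)$. In $(ii)$ we have $\sum_v\binom{\deg_Z(v)}3\le2\binom{|Z|}3$. By convexity, $O(h+|Z|h^{2/3})$ edges meet $Z$. There are $O(h)$ other edges.
\end{proof}

We need two Ramsey bounds. A diamond-free graph with $\alpha<t$ has $O(t^2/\log t)$ vertices (Li and Rousseau~\cite{LR}). There are triangle-free graphs with $\alpha<t$ and $\Omega(t^2/\log t)$ vertices (Kim~\cite{Kim}).

\begin{lem}\label{ramsey}
For $k\ge1$ and $t\ge3$, we have $R(k,t)=4k+\Theta(\Phi(k,t))$.
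\end{lem}

\begin{proof}
Put $y=(\kappa\log\kappa)/t$. Then $\Phi=t(1+y/\log(2+y))$ and $\Phi=\Omega(\kappa)$.

For the upper bound, let $\nu(G)<k$ and $\alpha(G)<t$. Delete disjoint diamonds until a diamond-free graph $Q$ remains, of order $q\ge|G|-4k$. If $\kappa<k$, then $q=O(t^2/\log t)=O(\Phi)$. So let $\kappa=k$. We may assume that $d=q/t$ is large, and then Lemma~\ref{sparse}$(i)$ gives $\log q=O(\log k)$. By Tur\'an's theorem, every induced subgraph of $Q$ of order at least $q/2$ has average degree at least $d/2-1$. Repeated use of Lemma~\ref{short} gives $k=\Omega(q\log d/\log k)$. Hence $d\log d=O(y)$, and $q=O(\Phi)$.

For the lower bound, (\ref{super}) gives $R(k,t)-4k\ge t$. It also gives
\begin{equation}\label{excess}
R(k,t)\ge4k+|F|-4\nu(F)\qquad\text{if }\alpha(F)\le t-2\text{ and }\nu(F)<k.
\end{equation}
Take a triangle-free $F$ with $\alpha(F)\le t-2$ whose order is $\Omega(\kappa)$ and at most $k$. Since $\nu(F)\le|F|/6$, we get $R(k,t)-4k=\Omega(t+\kappa)$. This suffices unless $y$ and $g=\lfloor\log\kappa/(10\log y)\rfloor$ are both large. In that case $t\ge\kappa^{0.9}$, so $\kappa=k$.

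We then use the deletion argument of Erd\H{o}s~\cite{Er}. Consider a random graph on $n=kg\le ty$ vertices with edge probability $y^2/n$. The expected number of cycles of length at most $g$ is at most $y^{2g}\le k^{1/5}$. The expected number of independent $(t-1)$-sets is at most $(2ey\,e^{-y/4})^{t-1}<1/4$. Hence there is a graph $F$ with $n/2\le|F|\le n$, girth greater than $g$, and $\alpha(F)\le t-2$. As $\nu(F)\le|F|/(g+1)<k$, (\ref{excess}) gives $R(k,t)-4k=\Omega(kg)=\Omega(\Phi)$.
\end{proof}

Since $\Phi=\Omega(t\sqrt y)$, we record that
\begin{equation}\label{growth}
R(k,t)-4k=\Omega\big(s\sqrt{\log s}\big),\qquad\text{where } s=\min\{k,t\}.
\end{equation}

\begin{lem}\label{three}
For fixed $k$, we have $R(k,t)=(3+o(1))t$.
\end{lem}

\begin{proof}
By (\ref{super}) and 3-colorability, it suffices to make a graph of order $n$ with $\nu<k$ non-chorded by deleting $o(n)$ vertices. First delete fewer than $k$ chorded cycles of length at most $\log^{12}n$, until none is left.

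Next we use a standard decomposition into expanders. Put $\phi=\log^{-2}n$. While a component $F$ has a set $S$ with $|S|\le|F|/2$ and fewer than $\phi|S|$ neighbors outside $S$, delete these neighbors. Each vertex lies in at most $\log_2n$ of the sets $S$, so $o(n)$ vertices are deleted.

Let $F$ be a final component and $P\subseteq V(F)$. A ball in $F-P$ of size between $2|P|/\phi$ and $|F|/2$ grows by a factor of at least $1+\phi/2$ in one step. So every component of $F-P$ has diameter $O((|P|+\log n)/\phi)$.

Suppose $uv$ is a chord of a cycle in $F$. The diameter bound for $F-\{u,v\}$ gives a path $P$ from $u$ to $v$ in $F-uv$ of order $O(\log^3n)$. For every two vertices of $P$ with neighbors in a common component of $F-P$, add a shortest path joining them through that component. All these vertices induce a graph $F'$ of order $O(\log^{11}n)$. A vertex $w$ separating $u$ from $v$ in $F'-uv$ would lie on $P$. But a path from $u$ to $v$ in $F-uv-w$ can be rerouted into $F'-uv-w$ between its visits to $P$. So there is no such $w$, and by Menger's theorem $uv$ is a chord of a cycle in $F'$. This cycle is too short, a contradiction.
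\end{proof}

\subsection{Diamonds and diamond-free graphs}

The next lemma is a variant of the analysis of degree sequences to a 4-cycle in \cite{EGH}.

\begin{lem}\label{diamond}
Let $\DD$ be a largest family of disjoint diamonds in $G$, and let $Q=G-\DD$. Each $D\in\DD$ has a set $T_D$ of three vertices with the following properties.
\begin{itemize}
\item[$(i)$] All but at most nine vertices $v\in Q$ satisfy $N_D(v)=T_D$ or $\deg_D(v)\le2$.
\item[$(ii)$] Suppose $U\subseteq V(Q)$, $|U|\ge12$ and $\deg_D(U)>3|U|$. Then one vertex of $U$ is adjacent to all of $D$, and $N_D(v)=T_D$ for every other $v\in U$.
\item[$(iii)$] Suppose $v\in Q$ is adjacent to all of $T_D$. Then $T_D+v$ spans a diamond. Moreover, some $w\in T_D$ is \emph{replaceable}, meaning that $D-w+v$ spans a diamond for every such $v$. Two vertices of $T_D$ are replaceable, unless $T_D$ is a triangle and $D$ does not induce $K_4$.
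\end{itemize}
\end{lem}

\begin{proof}
For $y\in D$, let $S_y$ be the set of vertices of $Q$ adjacent to all of $D-y$. Choose $x$ with $|S_x|$ largest, and put $T_D=V(D)-x$. For $y\ne x$, some perfect matching of $D$ puts $x$ and $y$ in different edges. Disjoint pairs from $S_x$ and $S_y$ would extend these edges to two disjoint diamonds. Hence either all four sets have size at most 3, or $|S_y|\le1$ for all $y\ne x$. This proves $(i)$.

In $(ii)$, the bound $\deg_D(U)\le2|U|+\sum_y|S_y|$ forces the second alternative. Some $z\in U$ has four neighbors in $D$, so $S_y=\{z\}$ for all $y\ne x$, and $(ii)$ follows.

For $(iii)$, write $D=x,a,b,c,x$. The path $a,b,c$ forms a diamond with $v$. If $xb$ is an edge, then $a$ and $c$ are replaceable. Otherwise $ac$ is an edge, and $b$ is replaceable.
\end{proof}

To \emph{peel} a graph is to delete the vertices of a shortest chorded cycle. This lowers $\nu$ by at least one.

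\begin{lem}\label{peel}
Peeling a diamond-free graph lowers each remaining degree by at most three.
\end{lem}

\begin{proof}
Let $C$ be the deleted cycle, so $|C|\ge5$. A vertex outside $C$ with four neighbors on $C$ has three of them on an arc of length at most $|C|/2$. This gives a chorded cycle of length at most $\lfloor|C|/2\rfloor+2<|C|$.
\end{proof}

The following lemma is the main step toward Theorem~\ref{main}$(i)$. Its bound does not depend on $k$.

\begin{lem}\label{high}
Let $k,t\ge1$, and let $Q$ be diamond-free with $\nu(Q)<k$. If $U$ is a set of vertices of degree at least $3k$ and $\alpha(Q-U)\le t$, then $|U|=O(t)$.
\end{lem}

\begin{proof}
We begin with a weaker bound.

\begin{claim}\label{sixk}
$|U|\le6k+O(t+k^{0.8})$.
\end{claim}

\begin{proof}
Peel $Q$ until no chorded cycle of length at most 6 remains. Suppose this takes $k-1-m$ steps and leaves a graph $H$ of order $h$, containing $u$ vertices of $U$. Then $|U|\le6k+u$, $\nu(H)\le m$, and $H$ is $K_{3,3}$-free. By Lemma~\ref{peel}, these $u$ vertices have degree at least $3m+3$ in $H$. Lemma~\ref{sparse}, applied to $H-U$ and to $H$, gives
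\[
h\le u+O(t+m\log(m+2)),\qquad u=O\big(h/(m+1)+h^{0.7}\big).
\]
If $m$ exceeds a suitable absolute constant, these imply $u=O(t+m^{0.8})$.

Otherwise continue peeling, to get $H=H_0\supset\dots\supset H_s$ with $H_s$ non-chorded and $s\le m=O(1)$. Vertices of $U$ have degree at least 3 in $H_s$, and at least 6 in $H_i$ for $i<s$. Lemma~\ref{eight} gives $|H_s|\le8t$. Let $C$ be the cycle peeled from $H_i$. Deleting one vertex from $\langle C\rangle$ leaves a non-chorded graph. So $C$ contains at least $(|C|-1)/8$ independent vertices, each with at most three neighbors in $C$. All but at most $t$ of them lie in $U$, and thus have at least three neighbors in $H_{i+1}$. At most $3|H_{i+1}|$ edges join $C$ to $H_{i+1}$, so $|C|\le1+8(t+|H_{i+1}|)$. Since $s=O(1)$, we obtain $u\le h=O(t)$.
\end{proof}

Put $\ep=1/100$. By Claim~\ref{sixk}, we may assume that $U\ne\emptyset$ and that $k/t$ is so large that $|U|\le(6+\ep)k$ and $2t\le\ep k$. We will find $k$ disjoint chorded cycles.

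Adjacent vertices of $Q$ have at most one common neighbor. So each neighborhood induces a graph of maximum degree at most 1, and contains at most $2t$ vertices outside $U$. Hence $\delta(\langle U\rangle)\ge(3-\ep)k$. A triangle in $U$ would give $|U|\ge3(3-\ep)k-3$, so there is none.

Let $A$ and $B$ be the neighborhoods in $U$ of the two ends of an edge of $\langle U\rangle$. They are disjoint independent sets of size at least $(3-\ep)k$. Each vertex of either set has at most $3\ep k$ non-neighbors in the other. Put $W=V(Q)-A-B$. Then $\alpha(W)\le4\ep k$. A vertex of $W$ with a neighbor in one of $A,B$ has at most $3\ep k+1\le4\ep k$ neighbors in the other.

Put $s_A=\max\{0,3k-|B|\}$ and $s_B=\max\{0,3k-|A|\}$. Both are at most $\ep k$. For $Y\in\{A,B\}$, each vertex of $Y$ has at least $s_Y$ neighbors in $W$. A \emph{$Y$-ear} is a path with both ends in $Y$ and with one or two inner vertices, all in $W$.

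\begin{claim}\label{ears}
There are $s_A$ $A$-ears and $s_B$ $B$-ears, all disjoint.
\end{claim}

\begin{proof}
First choose as many disjoint $A$-ears as possible, up to $s_A$, each having a single inner vertex with no neighbor in $B$. Do the same with $A$ and $B$ exchanged. All these ears are disjoint. Let $A',B',W'$ be the sets of remaining vertices, and let $p_A,p_B$ be the numbers of ears still needed, say with $p_A\le p_B$. Every vertex of $Y'$ has at least $p_Y$ neighbors in $W'$. If $p_Y>0$, then every vertex of $W'$ has at most $4\ep k$ neighbors in $Y'$.

Add the missing ears one at a time, with the $A$-ears first. When a $Y$-ear is sought, at most $4p_Y$ vertices of $W'$ have been used. They send at most $16\ep kp_Y$ edges to $Y'$. So at most $16\ep k$ vertices of $Y'$ have no unused neighbor in $W'$, and more than $2k$ unused vertices of $Y$ have one. Select such a neighbor for each of them. Since $\alpha(W)<2k$, two selected neighbors are equal or adjacent. This gives the next ear.
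\end{proof}

For each $B$-ear, with ends $b_1,b_2$, choose an unused $b_3\in B$ and two unused common neighbors $a,a'\in A$ of $b_1,b_2,b_3$. The path $b_2,a,b_3,a',b_1$ closes the ear to a cycle with chord $ab_1$. Treat the $A$-ears symmetrically. These choices are possible because at most $6\ep k$ vertices of each side are used.

Put $k'=k-s_A-s_B$. At least $|A|-2s_B-3s_A\ge3k'$ vertices of $A$ remain, and likewise for $B$. Choose $k'$ disjoint triples among them on each side. Each triple is completely joined to all but at most $9\ep k<k'/2$ triples on the other side. Hall's theorem gives $k'$ disjoint copies of $K_{3,3}$. Thus $\nu(Q)\ge k$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{order}}

Theorem~\ref{order} follows from Theorem~\ref{main}$(i)$ and $(ii)$, together with Lemmas~\ref{ramsey} and~\ref{three}. To prove Theorem~\ref{main}, let $G$ have order $n$, with $\nu(G)<k$ and $\sigma_t(G)\ge3kt-t+1$. We must bound $n$. Call a vertex \emph{high} if its degree is at least $3k$, and \emph{low} otherwise. The set $L$ of low vertices satisfies $\alpha(L)\le t-1$.

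\subsection{Part $(i)$}

Choose a family $\DD$ of $j$ disjoint diamonds, with $Q=G-\DD$, such that
\begin{itemize}
\item[(A1)] $j$ is maximum;
\item[(A2)] subject to (A1), $Q$ has the fewest high vertices;
\item[(A3)] subject to (A1) and (A2), $e(Q)$ is maximum.
\end{itemize}
Put $m=k-1-j$, so $\nu(Q)\le m$. Let $U_0$ consist of the high vertices $v\in Q$ with $\deg_Q(v)\le3m+2$. Each of them has $\deg_\DD(v)\ge3j+1$.

\begin{claim}
$|U_0|\le11$.
\end{claim}

\begin{proof}
Suppose not. Some $D\in\DD$ has $\deg_D(U_0)>3|U_0|$. Let $x$ be the vertex of $D-T_D$. By Lemma~\ref{diamond}$(ii)$, $T_D$ is completely joined to $U_0$, and $x$ has a unique neighbor $z\in U_0$. Take $u\in U_0-z$ and replace $D$ by a diamond on $T_D+u$. This gives a family $\DD'$ with remainder $Q'=Q-u+x$.

By (A2), $x$ is high. Then (A3) gives $\deg_{Q'}(x)\le\deg_Q(u)\le3m+2$. Hence $U'=U_0-u+x$ satisfies
\[
\deg_{\DD'}(U')\ge(3j+1)|U'|-1\ge3j|U'|+11.
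\]
By Lemma~\ref{diamond}$(ii)$, there are distinct $D_1,D_2\in\DD'$ with $T_{D_1}$ and $T_{D_2}$ completely joined to $U'$. Exchange replaceable vertices $w_1\in T_{D_1}$ and $w_2\in T_{D_2}$ for two vertices of $U'-\{x,z\}$. Now $\{x,z,w_1,w_2\}$ spans a further diamond, contrary to (A1).
\end{proof}

Apply Lemma~\ref{high} to $Q$, with parameters $m+1$ and $t+10$, and with $U$ the set of high vertices of $Q-U_0$. It shows that $F=\langle V(Q)\cap L\rangle$ has order at least $n-4j-O(t)$. As $F$ is diamond-free and $\alpha(F)<t$, its maximum degree is less than $2t$. Deleting a closed neighborhood (if $F$ is nonempty) shows that $|F|\le r(m,t-2)+2t$. By (\ref{super}),
\[
n\le r(m,t-2)+4j+O(t)\le r(k-1,t-1)+O(t).
\]
This proves $(i)$. \qed

\subsection{Parts $(ii)$ and $(iii)$}

Let $k$ be large. By $(i)$, we may assume that $t\ge k$. If $I$ is independent and $|I|\ge t$, then all vertices of $I$ other than the $t$ of least degree are high. Therefore
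\begin{equation}\label{sum}
\deg_G(I)\ge(3k-1)|I|+(|I|-t+1).
\end{equation}

Choose a family $\CC$ of disjoint chorded cycles of length at most 6 with the most diamonds and, subject to that, the most members. Let it have $j$ members, and put $H=G-\CC$ and $m=k-1-j$. Then $H$ is diamond-free and $K_{3,3}$-free, and $\nu(H)\le m$.

Each $C\in\CC$ has a triple $T_C$ such that all but at most nine vertices $v\in H$ satisfy $N_C(v)=T_C$ or $\deg_C(v)\le2$. For diamonds, this is Lemma~\ref{diamond}. For longer cycles, the ends of each edge of $C$ have at most one common neighbor in $H$, which settles $|C|=5$. If $|C|=6$, only the two alternating triples remain to be considered. One of them has at most two common neighbors in $H$, since otherwise $C$ could be replaced by two copies of $K_{3,3}$, apart from the vertices already counted as exceptions. Thus there are at most $6+2$ exceptions. Let $Z_0$ be the set of all exceptional vertices, so $|Z_0|\le9k$.

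\begin{claim}\label{reduce}
$H$ has an induced subgraph $H'$ with $\alpha(H')\le t-1$ and $|H'|\ge n-O(k)$.
\end{claim}

\begin{proof}
Let $m_1$ be a large absolute constant, and take $k$ large in terms of $m_1$.

\medskip\noindent{\bf Case 1.} $m\ge m_1$.

We show that $H'=H$ works. Otherwise a maximum independent set $I$ of $H$ has size $a\ge t>m$. Lemma~\ref{sparse} gives $|H|=O(a\log m)$ and
\[
e(H)=O\big(a\log m+m(a\log m)^{0.7}\big)\le ma.
\]
Since $a\ge k$ and $3k-1=3j+3m+2$, we get $\deg_G(I)\le3ja+27k+ma\le(3k-1)a$. This contradicts (\ref{sum}).

\medskip\noindent{\bf Case 2.} $m<m_1$.

By Lemma~\ref{sparse}, all subgraphs of $H$ have bounded average degree. It suffices to show that $\alpha(H)\le t+O(k)$, for then we can delete $O(k)$ closed neighborhoods of bounded size.

Let $S$ consist of the vertices $v\in H$ with $N_C(v)=T_C$ for at least $0.9j$ cycles $C\in\CC$. Any three vertices of $S$ have at least $2.1j\ge2k$ common neighbors in $\CC$. An \emph{$S$-path} is a path in $H$ of order at most 5 with distinct ends in $S$. Take an $S$-path with ends $u,v$, a vertex $s\in S$ outside it, and common neighbors $x,y$ of $u,v,s$ in $\CC$. Then $v,x,s,y,u$ closes the path to a cycle with chord $ux$. So $2k$ disjoint $S$-paths would give $k$ disjoint chorded cycles. Hence some set $Z\supseteq Z_0$ of at most $19k$ vertices of $H$ meets all $S$-paths.

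Let $H_0$ be the set of isolated vertices of $H-Z$, and put $H_1=H-Z-H_0$. Choose a maximum independent set $I_1$ of $H_1$ with the fewest vertices in $S$. Each $s\in I_1\cap S$ has a neighbor $s'\in H_1-S$. By the choice of $I_1$, the vertex $s'$ has another neighbor $s''\in I_1$. As $H_1$ has no $S$-path, the vertices $s''$ are distinct and lie outside $S$. Thus at least half of $I_1$ lies outside $S$, and $\deg_\CC(I_1)\le2.95j|I_1|$. Also $\deg_H(I_1)\le e(\langle H_1\cup Z\rangle)=O(|I_1|+k)$. Since $k$ is large,
\[
\deg_G(I_1)\le(3k-1)|I_1|+O(k).
\]

Peel $\langle H_0\cup Z\rangle$ until it is non-chorded. This deletes at most $m$ cycles, and at most $|Z|$ vertices of the independent set $H_0$. Let $I_0$ be the rest of $H_0$. By Lemma~\ref{peel} and the edge bound for non-chorded graphs,
\[
\deg_G(I_0)\le3j|I_0|+3m|I_0|+2(|I_0|+|Z|)=(3k-1)|I_0|+O(k).
\]
The set $I_0\cup I_1$ is independent, and its size is at least $\alpha(H)-2|Z|$. By (\ref{sum}), its size is at most $t+O(k)$, as required.
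\end{proof}

Since $|H'|\le r(k-1,t-1)$, Claim~\ref{reduce} proves $(ii)$.

For $(iii)$, suppose that $t\ge k^4$ and $n\ge R(k,t)$. Then $n\ge3t$, and $n=O(t)$ by $(ii)$ and Lemma~\ref{sparse}$(i)$. Lemma~\ref{sparse}$(ii)$ gives $e(H)=O(t)$. The graph $G$ has an independent $t$-set, so
\[
(3k-1)t<e(G)\le6jn+O(t).
\]
Hence $j=\Omega(k)$. Every subgraph of $H$ of order at least $t$ has bounded average degree. We may therefore delete from $H'$, one after another, $k$ closed neighborhoods of bounded size. This shows that $r(m,t-1-k)\ge n-O(k)$. By (\ref{super}) and (\ref{growth}),
\[
r(k-1,t-1)\ge n-O(k)+r(j,k)\ge n-O(k)+\Omega\big(k\sqrt{\log k}\big)\ge n.
\]
This contradicts $n\ge R(k,t)$. \qed

\subsection{Part $(iv)$}

We first evaluate $f(a)$ for $a\le4$. Adding a disjoint triangle gives $f(a+1)\ge f(a)+3$, and $f(0)=0$. Deleting a diamond does not decrease $|F|-4\nu(F)$, so $f(a)$ is attained by a diamond-free graph $F$. The Ramsey numbers of $K_4-e$ versus $K_2,K_3,K_4,K_5$ are $4,7,11,16$ (see \cite{Rad}). Hence $|F|\le3a+3$. If $|F|>3a$, then $F$ is not 3-colorable, and so $\nu(F)\ge1$. Thus $f(a)=3a$ for $a\le4$.

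By (\ref{excess}), $R(k,t)\ge4k+f(t-2)$ for large $k$. The case $t=2$ is Theorem~\ref{cfgl}. So fix $t\ge3$, let $k$ be large, and suppose for a contradiction that $n\ge4k+f(t-2)$. Implied constants may now depend on $t$. It suffices to find an integer $p\ge1$ and a set $Z$ such that
\begin{equation}\label{goal}
\alpha(Z)\le t-1-p,\ \text{ and disjoint diamonds in $G-Z$ miss at most $3p$ of its vertices.}
\end{equation}
Indeed, (\ref{goal}) gives $n\le4(k-1)+3p+f(t-1-p)\le4k-1+f(t-2)$.

By $(i)$ and the finiteness of $f(t-1)$, we have $n=4k+O(1)$. So high vertices have at most $n/4+O(1)$ non-neighbors. Call a set \emph{thin} if it contains no path $P_3$ on three vertices. Then
\begin{equation}\label{thin}
\text{a thin set has fewer than $2t$ low vertices, and at most $n/4+O(1)$ vertices in all.}
\end{equation}
Note that a vertex and a $P_3$ in its neighborhood span a diamond.

\begin{claim}\label{cover}
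If $|W|\le n/100$, then disjoint diamonds in $G-W$ cover all but $O(1)$ of its vertices.
\end{claim}

\begin{proof}
Take a largest family $\DD$ of disjoint diamonds in $G-W$, with as many as possible inducing $K_4$. Let it have $j$ members, and suppose that $Q=G-W-\DD$ has large order $q$. Since $Q$ is diamond-free, it has $O(1)$ low vertices. Thus $\deg_G(Q)\ge(3/4-o(1))nq$ as $q\to\infty$. Adjacent vertices of $Q$ have degree sum at most $q+1$ in $Q$, so $2e(Q)\le q(q+1)/2$ by the Cauchy--Schwarz inequality.

Let $\psi$ count the pairs $(v,D)$ with $v\in Q$, $D\in\DD$ and $N_D(v)=T_D$. By Lemma~\ref{diamond}$(i)$,
\[
\deg_G(Q)\le q\Big(\frac n{100}+\frac{q+1}2+2j\Big)+\psi+18j.
\]
As $q+4j\le n$, we get $\psi\ge(0.24-o(1))nq$. So there are four vertices $z_1,\dots,z_4$, each in at least $0.23n$ pairs. At least $0.92n-3j\ge0.17n$ of the triples $T_D$ are completely joined to all four.

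By the choice of $\DD$ and Lemma~\ref{diamond}$(iii)$, we can select two replaceable vertices in each such triple. By (\ref{thin}), two selected vertices $w,w'$ from different diamonds are adjacent. Exchange them for $z_1,z_2$. Then $\{w,w',z_3,z_4\}$ spans a further diamond, a contradiction.
\end{proof}

\noindent{\it The set $Z$.}
By the K\H{o}v\'ari--S\'os--Tur\'an theorem, there is an $s_0$ such that two disjoint sets of size at least $s_0$, with no $K_{6,6}$ between them, have edge density at most $1/t^2$. Put $s=200(s_0+3)$. Choose constants $M_0,\dots,M_t$, each sufficiently large in terms of $s$, $t$ and its predecessors.

Let $Z_i$ be the set of vertices whose neighborhood contains at most $M_i$ disjoint copies of $P_3$. By (\ref{thin}), every vertex of $Z_i$ is low and has fewer than $3M_i+2t$ low neighbors. The sets $Z_i$ increase, so $\alpha(Z_i)=\alpha(Z_{i+1})$ for some $i<t$. Put $Z=Z_{i+1}$, and let $J$ be a maximum independent set of $Z_i$. Let $L_J$ consist of $J$ and its low neighbors. Then $\alpha(Z)=|J|$, $Z\subseteq L_J$ and $|L_J|\le t(3M_i+2t)$.

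By Ramsey's theorem, disjoint $s$-cliques cover all but at most $M_0$ vertices of $L-L_J$. Let $B$ be the set of low vertices outside $Z$ and these cliques. Each vertex of $B$ has more than $M_{i+1}\ge4s|B\cup Z|$ disjoint copies of $P_3$ in its neighborhood. So we can greedily cover $B$ by $O(1)$ disjoint diamonds that avoid $Z$, with no clique meeting two of them. Set these diamonds aside. What remains is $Z$, a set $X$ of high vertices, and cliques of at least $s-3$ low vertices with no neighbors in $J$.

\medskip\noindent{\it Chains of cliques.}
The following construction applies to these cliques, and also to any subcliques of them of size at least $s_0$, one from each. Call two cliques \emph{linked} if there is a $K_{6,6}$ between them. Arrange the cliques in the least possible number $p$ of \emph{chains}, in which consecutive cliques are linked.

The first cliques of different chains are not linked, as otherwise the chains could be merged. Take subsets of size at least $s_0$ in up to $t$ of these first cliques. A random transversal spans fewer than one edge on average, so some transversal is independent. Since $\alpha(L)<t$, this gives
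\[
|J|+p\le t-1.
\]
Disjoint copies of $K_4$ cover all but at most three vertices of each chain, even if up to three vertices are first removed from its first clique. To see this, move along the chain. When necessary, use one $K_4$ across the next link to make the number of remaining vertices in the current clique divisible by 4.

\medskip\noindent{\bf Case 1.} $|L|\ge0.26n$.

Each high vertex has at least $n/100-O(1)$ neighbors in the cliques. Reserve $s_0+3$ random vertices from each clique, independently. At most $n/200$ vertices are reserved. By Hoeffding's inequality, we may assume that every high vertex has $\Omega(n)$ reserved neighbors.

Apply Claim~\ref{cover}, with $W$ consisting of $Z$, the diamonds set aside, and the reserved vertices. Only $O(1)$ high vertices remain uncovered. By (\ref{thin}), we can cover each of them using a $P_3$ of reserved neighbors, with no clique meeting two of these paths. The uncovered vertices outside $Z$ now form subcliques of size at least $s_0$. Arranging them in chains gives (\ref{goal}).

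\medskip\noindent{\bf Case 2.} $|L|<0.26n$.

Now $|X|\ge0.74n-O(1)$ and $\delta(\langle X\rangle)\ge0.66|X|$. Kawarabayashi~\cite{K} proved that a graph of order $4\ell$ and minimum degree at least $5\ell/2$ has $\ell$ disjoint diamonds. This applies to $\langle X\rangle$ after any deletion of at most nine vertices that makes its order divisible by 4.

Arrange the cliques in $p\ge0$ chains. If $|J|+p\le t-2$, then (\ref{goal}) holds with $p+1$ in place of $p$. So let $|J|+p=t-1$. Suppose the first clique of some chain has three vertices, each with seven disjoint copies of $P_3$ among its neighbors in $X$. Using at most three of the resulting diamonds, we make the number of remaining vertices of $X$ divisible by 4. Then all of $X$ can be covered, and (\ref{goal}) holds.

Otherwise, take an independent transversal of the first cliques that avoids all such vertices, and add it to $J$. We obtain an independent set $J^*$ of size $t-1$. After deleting $O(1)$ vertices from $X$, we get a set $X'$ with two properties. First, $N_{X'}(v)$ is thin for all $v\in J^*$. Second, when $X'$ is partitioned according to neighborhoods in $J^*$, every class has at least $2t$ vertices. By (\ref{thin}), $\theta_v=\deg_{X'}(v)/|X'|$ is at most $0.34$ for $v\in J^*$.

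For $x\in X'$, put $J_x=N_{J^*}(x)$, and choose an independent set $Y_x$ of $|J_x|+1$ vertices in the class of $x$. This is possible because that class is thin whenever $J_x\ne\emptyset$. Then $I_x=(J^*-J_x)\cup Y_x$ is an independent $t$-set. Each $v\in J^*-J_x$ has $n-\deg_G(v)\ge(1-\theta_v)|X'|$. To each $v\in J_x$ assign a different $y\in Y_x$. As $y$ lies in the thin set $N_{X'}(v)$, it has $n-\deg_G(y)\ge\theta_v|X'|-1$. Averaging over $x$, we find an $x$ with
\[
tn-\deg_G(I_x)\ge|X'|\sum_{v\in J^*}\big((1-\theta_v)^2+\theta_v^2\big)-t\ge0.55(t-1)|X'|-t\ge0.4(t-1)n.
\]
The degree sum condition bounds the left side by $tn/4+O(1)$. Since $0.4(t-1)>t/4$ for $t\ge3$, this is a contradiction. Theorem~\ref{main} follows. \qed

\section{Conclusion}

By (\ref{growth}) and parts $(ii)$ and $(iv)$ of Theorem~\ref{main},
\[
n_0(k,t)-4k=(1+o(1))\big(R(k,t)-4k\big)\qquad\text{as }k\to\infty,
\]
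uniformly for $t\ge3$. Also, the proof of part $(i)$ needs only that every $t$ independent vertices include one of degree at least $3k$.

We have not proved exact equality in the range between parts $(iii)$ and $(iv)$. For $2\le k<k_0$, our error term is $O(t)$. The constants have not been computed, so Theorem~\ref{egh} remains useful as an explicit bound for small parameters. Since $R(1,t)=3t-2$, Theorem~\ref{one} shows that $k=1$ must be excluded from the following question.

\begin{prob}
Is $n_0(k,t)=R(k,t)$ for all $k\ge2$ and $t\ge2$?
\end{prob}

\end{document}
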